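\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cassini's Identity and Lecture Hall Cones]{Cassini's Identity, $\ell$-Sequences, and Gorenstein Lecture Hall Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 11B39, 52B20}

\begin{document}

\begin{abstract}
In 2012, Beck, Braun, K\"oppe, Savage, and Zafeirakopoulos studied the lecture hall cones of positive sequences given by $s_0=0$, $s_1=1$, and $s_{j+1}=\ell s_j+bs_{j-1}$, with $b\neq0$. They showed that these cones are Gorenstein in every dimension when $b=-1$, and in only finitely many dimensions otherwise. Their proof determines $\gcd(s_{j-1},s_j)$ up to a bounded factor.

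We give a short, self-contained proof in which that analysis is replaced by the inequality $\gcd(s_{j-1},s_j)^2\le |b|^{j-1}$, an immediate consequence of Cassini's identity. The argument also bounds the first non-Gorenstein dimension in terms of $b$ alone, and we show that no absolute bound exists.
\end{abstract}

\maketitle

\tableofcontents

\section{Overview}

Our aim is to derive the characterization of $\ell$-sequences in \cite{BBKSZ} from a classical identity for second order recurrences.

\subsection{Lecture hall partitions and $\ell$-sequences}

Let $\s=(s_1,s_2,\ldots)$ be a sequence of positive integers. The integer points of the \emph{$\s$-lecture hall cone}
\[
\CC_n^{(\s)}=\left\{\la\in\RR^n:\ 0\le\frac{\la_1}{s_1}\le\frac{\la_2}{s_2}\le\cdots\le\frac{\la_n}{s_n}\right\}
\]
are called \emph{$\s$-lecture hall partitions}. Counting them by the weight $|\la|=\la_1+\cdots+\la_n$ gives the series
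\[
f_n^{(\s)}(q)=\sum_{\la\in\CC_n^{(\s)}\cap\ZZ^n}q^{|\la|}.
\]
These objects were introduced by Bousquet-M\'elou and Eriksson \cite{BME1,BME2}. For the \emph{$\ell$-sequences}, given by $s_0=0$, $s_1=1$, and $s_{j+1}=\ell s_j-s_{j-1}$ with $\ell\ge2$, they found a product formula
\begin{equation}\label{eq:product}
f_n^{(\s)}(q)=\prod_{j=1}^n\frac1{1-q^{e_j}},
\end{equation}
with $e_j=s_{j-1}+s_j$. The case $\ell=2$ is their lecture hall theorem.

\subsection{Self-reciprocity and Gorenstein cones}

Any product of the form \eqref{eq:product} with positive integers $e_j$ is \emph{self-reciprocal}: it satisfies $f(1/q)=\pm q^kf(q)$ for some integer $k\ge0$. The geometric counterpart of this symmetry is the Gorenstein property. A pointed rational cone $\CC\subseteq\RR^n$ with interior $\CC^\circ$ is \emph{Gorenstein} when
\[
\CC^\circ\cap\ZZ^n=\ve m+(\CC\cap\ZZ^n)
\]
for some $\ve m\in\ZZ^n$, its \emph{Gorenstein point}. The following is the main result of \cite{BBKSZ}, where it appears as Theorems~1.4 and~3.2. (We use the numbering of the arXiv version.)

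\begin{theorem}[Beck, Braun, K\"oppe, Savage, and Zafeirakopoulos \cite{BBKSZ}]\label{thm:main}
Fix integers $\ell>0$ and $b\neq0$ with $\ell^2+4b\ge0$, and put
\begin{equation}\label{eq:rec}
s_0=0,\qquad s_1=1,\qquad s_{j+1}=\ell s_j+bs_{j-1}\quad(j\ge1).
\end{equation}
\begin{enumerate}[\upshape(1)]
\item If $b=-1$, then for every $n\ge0$ the cone $\CC_n^{(\s)}$ is Gorenstein and $f_n^{(\s)}(q)$ is self-reciprocal.
\item If $b\neq-1$, then there is an $n_0$ such that for every $n\ge n_0$ the cone $\CC_n^{(\s)}$ is not Gorenstein and $f_n^{(\s)}(q)$ is not self-reciprocal. In particular, for these $n$ there is no formula of the form \eqref{eq:product}.
\end{enumerate}
\end{theorem}

\subsection{The role of greatest common divisors}

Theorem~\ref{thm:main} is restated in the surveys \cite{Braun,Olsen,Savage}, and the only earlier proof we know is the original one. Write
\[
g_j=\gcd(s_{j-1},s_j)\qquad(j\ge2).
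\]
We keep the plan of that proof: the Gorenstein condition makes $s_j$ divide $g_{j+1}+bg_j$, a size comparison makes $g_{j+1}+bg_j$ vanish for large $j$, and this vanishing forces $b=-1$.

In \cite{BBKSZ} the last two steps depend on a nearly exact formula for $g_j$. That formula and the matching growth estimate take five auxiliary parameters and five lemmas \cite[Section~3.1]{BBKSZ}, and a further divisibility argument at two consecutive indices completes the proof. Our observation is that both steps follow from the single bound
\[
g_j\le|b|^{(j-1)/2}.
\]
It shows that $g_j$ is negligible compared with $s_j$, which gives the vanishing. It also shows that, when $|b|>1$, the $g_j$ cannot keep growing by a factor of $|b|$, as the vanishing would require. The common factors of $\ell$ and $b$ never have to be considered. For the first step we use a linear identity, which yields a condition that is sufficient as well as necessary.

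Section~\ref{sec:cones} proves the known Gorenstein criterion directly, so that we rely neither on results of \cite{BBKSZ} nor on commutative algebra. Section~\ref{sec:rec} contains the new argument and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:n0} is a supplement on the size of $n_0$.

\section{A criterion for Gorenstein lecture hall cones}\label{sec:cones}

In this section $\s$ is any sequence of positive integers. Define rational numbers $c_1,c_2,\ldots$ by
\begin{equation}\label{eq:c}
c_1=1,\qquad s_{j-1}c_j-s_jc_{j-1}=g_j\quad(j\ge2).
\end{equation}
In the next proposition, the equivalence of (a) and (b) is a case of results of Stanley \cite{Stanley74,Stanley78}. We obtain it from the standard parallelepiped proof of his reciprocity theorem (see \cite[Chapters~3 and~4]{BR}). The equivalence of (b) and (c) is \cite[Corollary~2.6]{BBKSZ}, which goes back to \cite{BME2} for nondecreasing $\s$, and our proof of it follows \cite[Lemma~2.5]{BBKSZ}. For related criteria for lecture hall polytopes, see \cite{CCFL,KO}.

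\begin{proposition}\label{prop:criterion}
For $n\ge1$, these conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item $f_n^{(\s)}(q)$ is self-reciprocal;
\item $\CC_n^{(\s)}$ is Gorenstein;
\item $c_1,\ldots,c_n$ are integers.
\end{enumerate}
\end{proposition}

\begin{proof}
The vectors $\ve v_j=(0,\ldots,0,s_j,\ldots,s_n)$ form a basis of $\RR^n$, in which $\la$ has coordinates
\[
x_1(\la)=\frac{\la_1}{s_1},\qquad x_j(\la)=\frac{\la_j}{s_j}-\frac{\la_{j-1}}{s_{j-1}}\quad(2\le j\le n).
\]
The cone is given by $x_j\ge0$ for all $j$, and its interior by $x_j>0$ for all $j$. Let $\LL$ and $\LL^\circ$ be their sets of integer points, with generating functions $f=f_n^{(\s)}$ and $f^\circ$.

(a)$\Leftrightarrow$(b). Let $\Pi$ be the finite set of integer points with all $x_j\in[0,1)$, and let $\ve w=\ve v_1+\cdots+\ve v_n$. Then $\ve w-\Pi$ is the set of integer points with all $x_j\in(0,1]$. Each point of $\LL$ (respectively $\LL^\circ$) is uniquely a point of $\Pi$ (respectively $\ve w-\Pi$) plus a nonnegative integer combination of the $\ve v_j$. Hence
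\[
f(q)=\frac{\sum_{\ve p\in\Pi}q^{|\ve p|}}{\prod_j(1-q^{|\ve v_j|})},\qquad
f^\circ(q)=\frac{\sum_{\ve p\in\Pi}q^{|\ve w|-|\ve p|}}{\prod_j(1-q^{|\ve v_j|})}=(-1)^nf(1/q).
\]
As both series have nonnegative coefficients, (a) says that $f^\circ(q)=q^kf(q)$ for some $k\ge0$. Clearly (b) implies this. Conversely, if it holds, then $\LL^\circ$ contains a point $\ve m$ of weight $k$. The subset $\ve m+\LL$ of $\LL^\circ$ has the same generating function as $\LL^\circ$, so the two sets are equal.

(b)$\Leftrightarrow$(c). Let $\ve c=(c_1,\ldots,c_n)$. By \eqref{eq:c}, we have $x_1(\ve c)=1/s_1$ and $x_j(\ve c)=g_j/(s_{j-1}s_j)$ for $j\ge2$. By B\'ezout's identity, $x_j(\ve c)$ is therefore the least positive value of $x_j$ on $\ZZ^n$. So an integer point $\la$ lies in $\LL^\circ$ exactly when $\la-\ve c$ lies in the cone, and (c) implies (b). For the converse, note that the least positive value of $x_j$ is attained on $\LL^\circ$: take any integer point attaining it and add large integer multiples of the $\ve v_i$ with $i\neq j$. A Gorenstein point minimizes every $x_j$ on $\LL^\circ$, so it must equal $\ve c$.
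\end{proof}

\section{Second order recurrences and Cassini's identity}\label{sec:rec}

From now on $\ell$, $b$, and $\s$ are as in Theorem~\ref{thm:main}, and $\rho=\sqrt{|b|}\ge1$.

\subsection{The sizes of $s_j$ and $g_j$}

We use two classical facts about the sequences \eqref{eq:rec}, namely Binet's formula and Cassini's identity; see \cite{Lucas}.

\begin{lemma}\label{lem:size}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item We have $s_j>0$ for $j\ge1$, and $s_j/\rho^j\to\infty$ as $j\to\infty$.
\item We have $g_j\le\rho^{j-1}$ for $j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $x^2-\ell x-b$ has real roots $u\ge v$, with $u+v=\ell>0$ and $|uv|=\rho^2$. If $u=v$, then $s_j=j\rho^{j-1}$. Otherwise $u>|v|$, so that $u>\rho$, and $s_j=(u^j-v^j)/(u-v)$. Both claims follow in either case.

(ii) Cassini's identity reads
\[
s_j^2-s_{j-1}s_{j+1}=(-b)^{j-1}.
\]
It holds for $j=1$, and then by induction, since
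\[
s_{j+1}^2-s_js_{j+2}=s_{j+1}(\ell s_j+bs_{j-1})-s_j(\ell s_{j+1}+bs_j)=-b\,(s_j^2-s_{j-1}s_{j+1}).
\]
Now $g_j$ divides $s_{j-1}$ and $s_j$, hence also $s_{j+1}$. Thus $g_j^2$ divides the nonzero integer $b^{j-1}$.
\end{proof}

\subsection{The Gorenstein condition forces $b=-1$}

Set
\[
d_j=\frac{g_{j+1}+bg_j}{s_j}\qquad(j\ge2).
\]

\begin{lemma}\label{lem:test}
For $n\ge1$, the cone $\CC_n^{(\s)}$ is Gorenstein if and only if $d_j\in\ZZ$ for $2\le j<n$.
\end{lemma}

\begin{proof}
By \eqref{eq:c} and \eqref{eq:rec},
\begin{align*}
g_{j+1}+bg_j&=s_jc_{j+1}-(\ell s_j+bs_{j-1})c_j+b(s_{j-1}c_j-s_jc_{j-1})\\
&=s_j(c_{j+1}-\ell c_j-bc_{j-1}),
\end{align*}
that is,
\begin{equation}\label{eq:cd}
c_{j+1}=\ell c_j+bc_{j-1}+d_j.
\end{equation}
Since $c_1=1$ and $c_2=\ell+1$, the numbers $c_1,\ldots,c_n$ are all integers exactly when $d_2,\ldots,d_{n-1}$ are. Now apply Proposition~\ref{prop:criterion}.
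\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=0$ is trivial. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:test}, it suffices to show that all the $d_j$ are integers if and only if $b=-1$. Indeed, if some $d_j$ is not an integer, we can take $n_0=j+1$.

If $b=-1$, then Lemma~\ref{lem:size}(ii) gives $g_j=1$ for all $j$, so every $d_j$ is $0$.

Conversely, suppose that all the $d_j$ are integers. By Lemma~\ref{lem:size},
\begin{equation}\label{eq:small}
|d_j|\le\frac{(1+\rho)\rho^j}{s_j}\longrightarrow0.
\end{equation}
So there is an $N\ge2$ such that $d_j=0$, that is, $g_{j+1}=-bg_j$, for all $j\ge N$. Since the $g_j$ are positive, $-b=\rho^2$. Using this relation for $N\le j<2N$, and then Lemma~\ref{lem:size}(ii) again, we get
\begin{equation}\label{eq:squeeze}
\rho^{2N}\le\rho^{2N}g_N=g_{2N}\le\rho^{2N-1}.
\end{equation}
Hence $\rho=1$ and $b=-1$.
\end{proof}

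\noindent
{\bf Example.} The case $\ell=3$, $b=9$, considered in \cite{BBKSZ}, has
\[
(s_1,\ldots,s_7)=(1,3,18,81,405,1944,9477),\qquad(g_2,\ldots,g_7)=(1,3,9,81,81,243).
\]
Here $(d_2,\ldots,d_6)=(4,2,2,2,\frac12)$, so the Gorenstein property is lost exactly at $n=7$.

\begin{remark}
The proof of \cite[Theorem~3.11]{BBKSZ} reaches the divisibility $s_j\mid g_{j+1}+bg_j$ by treating $s_j/g_j$ and $s_{j-1}$ as coprime. They need not be: in the example, $s_3/g_3=6$ and $s_2=3$. Identity \eqref{eq:cd} shows that the divisibility is nevertheless correct.
\end{remark}

\section{The first non-Gorenstein dimension}\label{sec:n0}

The threshold in \cite[Theorem~3.11]{BBKSZ} is defined by an inequality involving both $\ell$ and $b$. Making the limit in \eqref{eq:small} explicit removes the dependence on $\ell$.

\begin{proposition}\label{prop:upper}
In Theorem~\ref{thm:main}, one can take $n_0=2|b|$ if $b\le-2$, and $n_0=4b^2+3$ if $b\ge1$.
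\end{proposition}

\begin{proof}
Let $b\le-2$ and $N=|b|=\rho^2$. The roots $u$ and $v$ are positive, so the inequality of arithmetic and geometric means gives
\[
s_j=\sum_{i=0}^{j-1}u^iv^{j-1-i}\ge j\rho^{j-1}.
\]
Both $g_{j+1}$ and $|b|g_j$ lie in the interval $(0,\rho^{j+1}]$, and therefore $|d_j|<N/j$. If $\CC_n^{(\s)}$ were Gorenstein for some $n\ge2N$, then $d_j$ would vanish for $N\le j<2N$. This gives \eqref{eq:squeeze}, contradicting $\rho>1$.

Now let $b\ge1$. Induction on $k\ge1$ shows that $s_{2k-1}\ge b^{k-1}$ and $s_{2k}\ge kb^{k-1}$. The inequality in \eqref{eq:small} then yields $0<d_{2k}\le(1+\rho)b/k\le2b^2/k$. So $d_{2k}\notin\ZZ$ for $k=2b^2+1$.
\end{proof}

The dependence on $b$ cannot be removed as well.

\begin{proposition}\label{prop:lower}
For every $n\ge2$ there are $\ell$ and $b\neq-1$ as in Theorem~\ref{thm:main} for which $\CC_n^{(\s)}$ is Gorenstein.
\end{proposition}

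\begin{proof}
Take $t=n!+1$, $\ell=2t$, and $b=-t^2$, so that $s_j=jt^{j-1}$. For $2\le j\le n$, the number $j-1$ is coprime to $jt$, and so $g_j=t^{j-2}$. Hence $d_j=(1-t)/j=-n!/j$ is an integer for $2\le j<n$, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Concluding remarks}

By \eqref{eq:cd}, the only candidate for a Gorenstein point obeys the recurrence of $\s$ up to the error terms $d_j$. Cassini's identity shows both that these errors tend to zero and that they can vanish from some index on only for an $\ell$-sequence.

The longer analysis in \cite{BBKSZ} gives information beyond Theorem~\ref{thm:main} that we have not tried to recover. When $\gcd(\ell,b)=\gcd(\ell^2,b)$, it yields the exact value of $g_j$, together with the sharp thresholds $n_0=5$ for $b>0$ and $n_0=6$ for $b<-1$ \cite[Lemma~3.7 and Corollary~3.12]{BBKSZ}.

For general $\ell$ and $b$, a wide gap remains between Propositions~\ref{prop:upper} and~\ref{prop:lower}. Can one always take $n_0=O(\log|b|)$ as $|b|\to\infty$, uniformly in $\ell$?

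\begin{thebibliography}{99}

\bibitem{BBKSZ}
M.~Beck, B.~Braun, M.~K\"oppe, C.~D. Savage, and Z.~Zafeirakopoulos,
\emph{$s$-lecture hall partitions, self-reciprocal polynomials, and Gorenstein cones},
Ramanujan J. \textbf{36} (2015), 123--147; arXiv:1211.0258.

\bibitem{BR}
M.~Beck and S.~Robins,
\emph{Computing the Continuous Discretely}, second ed., Springer, New York, 2015.

\bibitem{BME1}
M.~Bousquet-M\'elou and K.~Eriksson,
\emph{Lecture hall partitions},
Ramanujan J. \textbf{1} (1997), 101--111.

\bibitem{BME2}
M.~Bousquet-M\'elou and K.~Eriksson,
\emph{Lecture hall partitions II},
Ramanujan J. \textbf{1} (1997), 165--185.

\bibitem{Braun}
B.~Braun,
\emph{Unimodality problems in Ehrhart theory}, 2015, arXiv:1505.07377.

\bibitem{CCFL}
R.~Chiriv\`i, M.~Costa Cesari, X.~Fang, and P.~Littelmann,
\emph{Lecture hall polytopes and Lakshmibai-Seshadri paths}, 2026, arXiv:2609.03195.

\bibitem{KO}
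F.~Kohl and M.~Olsen,
\emph{Level algebras and $s$-lecture hall polytopes},
Electron. J. Combin. \textbf{27} (2020), no.~3, Paper 3.50.

\bibitem{Lucas}
\'E.~Lucas,
\emph{Th\'eorie des fonctions num\'eriques simplement p\'eriodiques},
Amer. J. Math. \textbf{1} (1878), 184--240, 289--321.

\bibitem{Olsen}
M.~Olsen,
\emph{Polyhedral geometry for lecture hall partitions}, 2018, arXiv:1808.06131.

\bibitem{Savage}
C.~D. Savage,
\emph{The mathematics of lecture hall partitions},
J. Combin. Theory Ser. A \textbf{144} (2016), 443--475.

\bibitem{Stanley74}
R.~P. Stanley,
\emph{Combinatorial reciprocity theorems},
Adv. Math. \textbf{14} (1974), 194--253.

\bibitem{Stanley78}
R.~P. Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
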